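\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{xspace}
\usepackage[shortlabels]{enumitem}
\setlist{topsep=0pt}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\defbold}{\textbf}
\newcommand{\QZ}{\mathrm{QZ}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\tdlc}{t.d.l.c.\@\xspace}
\newcommand{\propLD}{(LD)\@\xspace}
\newcommand{\triv}{\{1\}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{A short proof of Reid's characterization of property (LD)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, elementary proof of the following theorem of C.~D.~Reid. The closed locally normal subgroups of a totally disconnected, locally compact group $G$ are all locally direct factors if and only if $G$ is locally isomorphic to a direct product of finite simple groups and finitely many just infinite profinite groups. The proof treats abelian and nonabelian factors together, and uses neither the quasi-centre nor the theory of centralizer lattices. It rests on a maximality argument for subdirect products and on the non-generating property of the Mel'nikov subgroup.
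\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

An infinite profinite group is \defbold{just infinite} if all its nontrivial closed normal subgroups are open. A basic theme of J.~S.~Wilson's work on these groups and their discrete counterparts (\cite{WilJI}, \cite{WilNH}) is that subnormal subgroups have direct complements up to finite index. In \cite{Reid}, C.~D.~Reid studied the corresponding condition for totally disconnected, locally compact (\tdlc) groups.

\begin{defn}
A subgroup of a \tdlc group $G$ is \defbold{locally normal} if its normalizer is open. The group $G$ has \defbold{property~\propLD} if, for each closed locally normal subgroup $K$, some open subgroup of $G$ splits as a direct product of topological groups $K_0\times C$, with $K_0$ an open subgroup of $K$. Two \tdlc groups are \defbold{locally isomorphic} if they have isomorphic open subgroups.
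\end{defn}

Reid determined the groups with \propLD up to local isomorphism. His proof, in \cite[Section~3]{Reid}, is the only earlier one known to us. It is organized around the \defbold{quasi-centre} $\QZ(G)$, the set of elements whose centralizer is open. A compact open subgroup is first split into a factor with trivial quasi-centre and a factor with dense quasi-centre, and both implications are then proved separately for each kind of factor. The first kind is handled with the centralizer lattice of Caprace, Reid and Willis \cite[Theorems~3.19 and~5.2]{CRW}. The second is handled with B.~H.~Neumann's results on finite conjugacy classes \cite{Neumann}, Pontryagin duality, and a prime-by-prime construction of complements using $p$-adic linear algebra. To reassemble the factors, one also needs a description of the quasi-centre of a just infinite group.

\subsection{Main results}

Our purpose is to prove Reid's theorem, in full generality, without this division into cases and without any of the tools just listed.

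\begin{thm}[{Reid \cite[Theorem~1.7]{Reid}; see Section~\ref{sec:LD}}]\label{thm:main}
For a \tdlc group $G$, the following conditions are equivalent.
\begin{enumerate}[(i)]
\item $G$ has \propLD.
\item $G$ is locally isomorphic to a direct product $\prod_{i\in I}L_i$ in which each $L_i$ is a finite simple group or a just infinite profinite group, and only finitely many $L_i$ are infinite.
\end{enumerate}
\end{thm}

The set $I$ may be empty or of any cardinality, and the finite simple groups include those of prime order. Two other facts from \cite{Reid} follow quickly.

\begin{cor}[See Section~\ref{sec:proof}]\label{cor:main}
Let $G$ be a \tdlc group with \propLD. Then its closed subnormal subgroups have \propLD. If $\QZ(G)$ is discrete, then $G$ is locally isomorphic to a direct product of finitely many just infinite profinite groups.
\end{cor}

Write $\cP$ for the class of profinite groups satisfying (ii). To show that (ii) implies (i), we express small open subgroups as subdirect products of finite simple and just infinite groups. A complement can then be found as the kernel of a projection onto some of the coordinates. In particular, we do not assume Wilson's results.

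For the converse, let $G$ be a profinite group with \propLD. The main point is that every normal section of $G$ belonging to $\cP$ is covered, up to finite index, by a normal subgroup of $G$ belonging to $\cP$. Let $N$ be the closure of the union of all such normal subgroups. Applied to the quotient of $N$ by its Mel'nikov subgroup, the covering property shows that $N\in\cP$. Applied to a section of $G/N$, it shows that $N$ is open.

The ingredients have clear precedents. The idea of applying \propLD to a Mel'nikov subgroup is Reid's \cite[Lemma~3.4]{Reid}. The use of Mel'nikov subgroups to find just infinite quotients, as in Lemma~\ref{lem:quotient}, goes back to Zalesskii \cite{Zal}. Lemma~\ref{lem:subdirect} adapts the classical argument for subdirect products of simple groups; there are related statements for finitely many just infinite factors in \cite[Proposition~3.2]{KV} and \cite[Proposition~3.3]{KVV}. In the proof of Lemma~\ref{lem:clifford}, the first paragraph is the argument of \cite[Corollary~2.3]{ReidJI}, and the second imitates the usual proof of Clifford's theorem. What is new here is the route to Theorem~\ref{thm:main}. We prove every lemma, assuming only the elementary theory of profinite groups and van Dantzig's theorem that every \tdlc group has a compact open subgroup.

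\section{Preliminaries}

\subsection{Reduction to profinite groups}

From now on, \emph{subgroups are closed and homomorphisms are continuous}. In a profinite group, a subgroup is open exactly when it has finite index. Moreover, the product of two normal subgroups is closed, and it is their topological direct product if they intersect trivially. We shall use the modular law in the following form: for subgroups $K_0\times C$ and $H$ of any topological group,
\begin{equation}\label{eq:modular}
K_0\le H\quad\Longrightarrow\quad (K_0\times C)\cap H=K_0\times(C\cap H).
\end{equation}

\begin{lem}\label{lem:local}
Let $U$ be an open subgroup of a \tdlc group $G$. Then $G$ has \propLD if and only if $U$ does.
\end{lem}

\begin{proof}
Suppose $G$ has \propLD. A locally normal subgroup $K$ of $U$ is locally normal in $G$, so there is an open subgroup $K_0\times C$ of $G$ with $K_0$ open in $K$. By \eqref{eq:modular}, $K_0\times(C\cap U)$ is open in $U$. Conversely, if $U$ has \propLD and $K$ is locally normal in $G$, it suffices to apply \propLD in $U$ to the open subgroup $K\cap U$ of $K$.
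\end{proof}

\subsection{Subdirect products}

\begin{defn}
A family $(L_i)_{i\in I}$ of profinite groups is \defbold{admissible} if each $L_i$ is finite simple or just infinite, and the set $I_\infty=\{i\in I\mid L_i\text{ is infinite}\}$ is finite. A profinite group $G$ is a \defbold{subdirect product} of the family if there are surjective homomorphisms $\pi_i\colon G\to L_i$ whose kernels have trivial intersection. For $T\subseteq I$ we then put
\[
L_T=\prod_{i\in T}L_i,\qquad \pi_T=(\pi_i)_{i\in T}\colon G\to L_T.
\]
\end{defn}

Thus $\cP$ consists of the profinite groups locally isomorphic to the direct product of an admissible family. It contains the trivial group, and among profinite groups it is closed under local isomorphism and finite direct products.

\begin{lem}\label{lem:subdirect}
Let $G$ be a subdirect product of an admissible family $(L_i)_{i\in I}$, and let $K\unlhd G$. Then for some $T\subseteq I$, the map $\pi_T$ restricts to an isomorphism from $K$ onto an open subgroup of $L_T$. Consequently $K\in\cP$, and there is $C\unlhd G$ such that $K\cap C=\triv$ and $K\times C$ is open in $G$.
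\end{lem}

\begin{proof}
Consider the sets $S\subseteq I$ such that $\pi_S(K)=L_S$. As $\pi_S(K)$ is closed, a set has this property if and only if all its finite subsets do. By Zorn's lemma there is a maximal such set $S$. Since $I_\infty$ is finite, we can now choose $T$ maximal subject to $S\subseteq T\subseteq S\cup I_\infty$ and $\pi_T(K)$ being open in $L_T$.

Put $C=\ker\pi_T$ and $D=K\cap C$, and suppose that $D\ne\triv$. Then for some $i\notin T$, the normal subgroup $\pi_i(D)$ of $L_i$ is nontrivial. For $R\subseteq T$, the subgroup $\pi_{R\cup\{i\}}(K)$ of $L_R\times L_i$ projects onto $\pi_R(K)$ and contains $\triv\times\pi_i(D)$, so
\[
|L_{R\cup\{i\}}:\pi_{R\cup\{i\}}(K)|\le |L_R:\pi_R(K)|\cdot|L_i:\pi_i(D)|.
\]
If $L_i$ is simple, take $R=S$: the right side is $1$, contradicting the maximality of $S$. If $L_i$ is just infinite, take $R=T$: the right side is finite, contradicting the maximality of $T$. Hence $K\cap C=\triv$. Finally, $KC=\pi_T^{-1}(\pi_T(K))$ is open.
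\end{proof}

\subsection{The Mel'nikov subgroup and just infinite quotients}

\begin{defn}
For a profinite group $G$, the \defbold{Mel'nikov subgroup} $\M(G)$ consists of the elements that have trivial image in every finite simple quotient of $G$. A set of subgroups is \defbold{directed} if it is nonempty and any two of its members lie in a common member.
\end{defn}

The subgroup $\M(G)$ is characteristic. The quotient $G/\M(G)$ is a subdirect product of finite simple groups, so Lemma~\ref{lem:subdirect} gives
\begin{equation}\label{eq:mel}
G/\M(G)\in\cP\quad\text{for every profinite group }G.
\end{equation}

\begin{lem}\label{lem:directed}
Let $G$ be a profinite group and let $\cD$ be a directed set of normal subgroups with dense union. If $A\M(G)$ is open for some $A\in\cD$, then $G\in\cD$.
\end{lem}

\begin{proof}
The union of $\cD$ meets each of the finitely many cosets of $A\M(G)$. Hence some $B\in\cD$ contains $A$ and meets all these cosets, so that $B\M(G)=G$. A finite simple quotient of $G/B$ would be a quotient of $G/B\M(G)$, which is trivial. Every nontrivial profinite group has a finite simple quotient, so $B=G$.
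\end{proof}

\begin{lem}\label{lem:quotient}
Let $G$ be an infinite profinite group. Then $V/\M(V)$ is infinite for some open normal subgroup $V$, or $G$ has a just infinite quotient. In either case, $G$ has normal subgroups $K\le H$ such that $H/K$ is infinite and belongs to $\cP$.
\end{lem}

\begin{proof}
Suppose that $\M(V)$ is open for every open normal subgroup $V$. Take a nonempty chain of non-open normal subgroups of $G$, and let $V$ be the closure of its union. If $V$ were open, it would belong to the chain by Lemma~\ref{lem:directed}, which is absurd. As $\triv$ is not open, Zorn's lemma now provides a maximal non-open normal subgroup $K$, and $G/K$ is just infinite. For the last assertion, use either $G/K$ or, in view of \eqref{eq:mel}, an infinite section $V/\M(V)$.
\end{proof}

\section{Groups with property (LD)}\label{sec:LD}

\subsection{Products of finite simple and just infinite groups}

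An open normal subgroup of a just infinite group need not be just infinite, but it is always within the scope of Lemma~\ref{lem:subdirect}.

\begin{lem}\label{lem:clifford}
Let $U$ be an open normal subgroup of a just infinite profinite group $J$. Then $U$ is a subdirect product of finitely many just infinite groups.
\end{lem}

\begin{proof}
We first show that $\M(V)$ is open for every open subgroup $V$ of $J$. Choose an open normal subgroup $W$ of $J$ inside $V$. The image of $W$ in a simple quotient of $V$ is trivial or simple, so $\M(W)\le\M(V)$. Since $\M(W)\unlhd J$, it is enough to show that $\M(W)\ne\triv$. Suppose otherwise. By Lemma~\ref{lem:subdirect}, the infinite group $W$ is then an open subgroup of a direct product of finite simple groups, so it contains one of the factors, say $F$. The $J$-conjugates of $F$ are finite in number and normal in $W$. Their product is a nontrivial finite normal subgroup of $J$, which is impossible.

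By Lemma~\ref{lem:quotient}, it follows that $U$ has a just infinite quotient $U/K$. Each of the finitely many $J$-conjugates of $K$ is normal in $U$ with just infinite quotient. Their intersection is a non-open normal subgroup of $J$, and is therefore trivial.
\end{proof}

\begin{prop}\label{prop:P}
Let $G\in\cP$. Then $G$ has \propLD, and all normal subgroups and quotients of $G$ belong to $\cP$.
\end{prop}

\begin{proof}
We may suppose that $G$ shares an open subgroup $O$ with the direct product $L_I$ of an admissible family. Let $K$ be locally normal in $G$, and choose an open normal subgroup $U$ of $L_I$ that lies in $O$ and normalizes $K$. The image of $U$ in each $L_i$ is open and normal. For $i\notin I_\infty$ it is trivial or simple, and for $i\in I_\infty$ it is a subdirect product of finitely many just infinite groups, by Lemma~\ref{lem:clifford}. Thus $U$ is itself a subdirect product of an admissible family.

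By Lemma~\ref{lem:subdirect}, there is an open subgroup $(K\cap U)\times C$ of $U$ with $C\unlhd U$. This proves \propLD. The same lemma shows that $K\cap U$ and $C$ belong to $\cP$, so in particular $K\in\cP$. If $K\unlhd G$, then $C$ maps isomorphically onto an open subgroup of $G/K$, so $G/K\in\cP$.
\end{proof}

\subsection{Covering normal sections}

We turn to the converse. Property \propLD enters only through the next lemma.

\begin{lem}\label{lem:section}
Let $G$ be a profinite group with \propLD, and let $K\le H$ be normal subgroups of an open subgroup $U$ of $G$. Then $H$ is locally isomorphic to $K\times(H/K)$. Moreover, there are an open normal subgroup $W$ of $G$ and $L\unlhd W$ such that $L\le H$ and $L$ maps isomorphically onto an open subgroup of $H/K$.
\end{lem}

\begin{proof}
Take an open subgroup $K_0\times C$ of $G$ with $K_0$ open in $K$. Choose an open normal subgroup $W$ of $G$ so small that $W\le U\cap(K_0\times C)$ and $W\cap K\le K_0$, and put $L=C\cap H\cap W$. Since $W$ normalizes $C$ and $H$, we have $L\unlhd W$. Also $K\cap L\le K_0\cap C=\triv$. By \eqref{eq:modular}, the group $K_0\times(C\cap H)$ is open in $H$, and hence so is $K_0\times L$. Thus $L$ embeds as an open subgroup of $H/K$, and $K_0\times L$ embeds as an open subgroup of both $H$ and $K\times(H/K)$.
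\end{proof}

\begin{lem}\label{lem:cover}
Let $G$ be a profinite group with \propLD.
\begin{enumerate}[(i)]
\item If $A,B\in\cP$ are normal subgroups of the same open subgroup of $G$, then $AB\in\cP$.
\item If $K\le H$ are normal subgroups of $G$ with $H/K\in\cP$, then there is $A\unlhd G$ such that $A\in\cP$ and $AK$ is an open subgroup of $H$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The group $AB/A$ is a quotient of $B$, so it belongs to $\cP$ by Proposition~\ref{prop:P}. By Lemma~\ref{lem:section}, $AB$ is locally isomorphic to $A\times(AB/A)$, which belongs to $\cP$.

(ii) Take $L\unlhd W$ as in Lemma~\ref{lem:section}, so that $L\in\cP$ and $LK$ is open in $H$. The conjugates of $L$ in $G$ are finite in number, lie in $H$ and are normal in $W$. Their product $A$ is normal in $G$ and belongs to $\cP$ by repeated use of (i). As $LK\le AK\le H$, the subgroup $AK$ is open in $H$.
\end{proof}

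\subsection{Proof of the characterization}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By van Dantzig's theorem and Lemma~\ref{lem:local}, we may assume that $G$ is profinite. Proposition~\ref{prop:P} then shows that (ii) implies (i).

Suppose that $G$ has \propLD, and let $\cD$ be the set of normal subgroups of $G$ that belong to $\cP$. By Lemma~\ref{lem:cover}(i), $\cD$ is directed, so the closure $N$ of its union is a normal subgroup of $G$.

We have $\M(N)\unlhd G$, and $N/\M(N)\in\cP$ by \eqref{eq:mel}. Lemma~\ref{lem:cover}(ii) therefore gives $A\in\cD$ such that $A\M(N)$ is open in $N$. By Lemma~\ref{lem:directed}, $N\in\cD$.

Suppose that $G/N$ is infinite. By Lemma~\ref{lem:quotient}, there are normal subgroups $N\le K\le H$ of $G$ such that $H/K$ is infinite and belongs to $\cP$. Lemma~\ref{lem:cover}(ii) gives $B\in\cD$ such that $BK$ is open in $H$. But $B\le N\le K$, so $BK=K$ has infinite index in $H$, a contradiction. Thus $N$ is open, and since $N\in\cP$, we conclude that $G\in\cP$.
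\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $U$ be a compact open subgroup of $G$; then $U\in\cP$ by the theorem. If $K\unlhd G$, then $K\cap U\in\cP$ by Proposition~\ref{prop:P}, so $K$ has \propLD. The assertion about subnormal subgroups follows by induction.

If the product in Theorem~\ref{thm:main}(ii) has infinitely many finite simple factors, then each of its identity neighbourhoods contains one of them. Such a factor has open centralizer, so $\QZ(G)$ is not discrete. Hence, when $\QZ(G)$ is discrete, there are only finitely many finite factors, and deleting them does not affect the local isomorphism type.
\end{proof}

\end{document}
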